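\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\title[Embeddings of maximal tori]{Embeddings of maximal tori in classical
groups and a parity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

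\begin{abstract}
Bayer-Fluckiger, Lee and Parimala determined the obstruction to the Hasse
principle for embedding an \'etale algebra with involution in a central simple
algebra with involution, over a global field of characteristic not 2. We give a
short proof of their theorem. It reduces the question to the fact that a finite
set of vertices of a graph is a boundary modulo 2 exactly when it has an even
number of points in each connected component.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Bayer-Fluckiger, Lee and
Parimala in \cite{BLP21}, Theorem 6.1 (see also \cite{B20b}). That theorem
concerns the Hasse principle for embeddings of an \'etale algebra with
involution $(E,\sigma)$ in a central simple algebra with involution $(A,\tau)$,
a problem studied in \cite{PR}, \cite{Lee}, \cite{B14}, \cite{BLP15},
\cite{BLP18}. It says that the only obstruction is an explicit homomorphism
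$\rho : C(E,\sigma) \to \QQ/\ZZ$; see Theorem \ref{main} below.

\medskip
In \cite{BLP21} the theorem is deduced from \cite{BLP18}, Theorems 4.4.1 and
4.6.1. The proof in \cite{BLP18} treats the even orthogonal, odd orthogonal and
unitary cases separately, by means of Clifford algebras, Hasse invariants and
discriminant algebras. It also needs results on involutions and their
similitudes over local fields, in order to construct and adjust local data.
Another approach (\cite{Lee}, \cite{BLP15}) goes through Borovoi's work on the
Brauer--Manin obstruction for homogeneous spaces.

\medskip
Here we attach to the problem a single class in $\Br(K)$, with ramification set
$R$ (\S \ref{class}), and to $(E,\sigma)$ a graph whose boundary operator
computes corestriction (\S \ref{graph}). An oriented embedding exists if and
only if one exists at the real places and $R$ has an even number of points in
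each component of the graph (Theorem \ref{parity}). The map $\rho$ just records
these parities. No Clifford algebra is computed, and no result about involutions
over nonarchimedean local fields is needed. The arithmetic input is class field
theory and the Hasse principle for spin and special unitary groups.

\medskip
Several ingredients come from earlier work. The description (\ref{emb}) of
embeddings is that of \cite{PR}, \S 3, and its translation into torsors is a
standard device (cf.\ \cite{Lee}, \cite{GL}). In the orthogonal case, the
invariant $w$ is the one used in \cite{Ba} and \cite{BP}, and Proposition
\ref{formula} is a cohomological form of the formulas of Brusamarello,
Chuard-Koulmann and Morales (\cite{BCM}, Theorem 4.3 and Proposition 5.3). The
idea of moving local invariants along chains of factors of $E$ is found in
\cite{B14} and \cite{BLP18}, and the equivalence relation defining
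$C(E,\sigma)$ comes from \cite{B20a}.

\medskip
One point of the statement needs care. If $\tau$ is orthogonal and $A$ is not
split, then $\rho$ depends on an orientation, and it detects the embeddings
having that orientation. The example of \S \ref{example} shows that the theorem
must be read in this way. In \S \ref{applications} we recover two applications
from \cite{BLP21}, on linearly disjoint factors and on odd degree descent.

\section{Notation and basic facts}\label{notation}

Throughout, $K$ is a global field of characteristic $\neq 2$ with set of places
$V_K$. The letter $k$ denotes any field containing $K$, and $k_s$ a separable
closure of $k$. Scalar extension to $k$ is indicated by a subscript $k$, and
scalar extension to $K_v$ by a superscript $v$.

\head{Algebras with involution}

Let $A$ be a central simple algebra of degree $n$ over a field $L$, with an
involution $\tau$ whose fixed field in $L$ is $K$. We assume that $\tau$ is
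orthogonal or unitary, these being the cases in which embedding data are defined
in \cite{BLP21}; for symplectic involutions, see Remark \ref{symplectic}. Let
$E$ be an \'etale $L$-algebra of rank $n$, with an involution $\sigma$ that
agrees with $\tau$ on $L$, and let $F$ be the fixed algebra of $\sigma$. If
$L=K$, we require that $\dim_K F = [\frac{n+1}{2}]$.

We speak of the \emph{odd case} when $\tau$ is orthogonal and $n$ is odd. Then
$E = E^\circ \times K$ and $F = F^\circ \times K$, with $E^\circ$ quadratic over
$F^\circ$. We write $a^\circ$ for the component in $F^\circ$ of $a \in F$, and we
view units of $E^\circ$ as units of $E$ with last component $1$. In all other
cases the symbol $\circ$ is to be ignored. Choose $d \in (F^\circ)^\times$ with
$E^\circ = F^\circ[\sqrt d]$. In the unitary case we take $d \in K^\times$, so
that $L = K(\sqrt d)$. For $a \in F_k^\times$, let $(a,d) \in \Br(F_k)$ be the
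class of the quaternion algebra, and $\cor(a,d) \in \Br(k)$ its corestriction.

\head{Embeddings}

An \emph{embedding} is an injective $L$-algebra homomorphism $\iota : E \to A$
such that $\iota \circ \sigma = \tau \circ \iota$. As in \cite{BLP21}, the setting
includes an inclusion of $L$-algebras $E \subset A$, and an involution $\theta$
of $A$, of the same type as $\tau$, that extends $\sigma$ (given the inclusion,
$\theta$ exists by \cite{PR}, Proposition 3.1). Write $x^* = \theta(x)$. For
$b = b^* \in A^\times$, set $\theta_b = \theta \circ \Int(b)$. We fix $b$ such
that $\tau = \theta_b$ (\cite{KMRT}, (2.7) and (2.18)). In the odd case we
replace $b$ by $\Nrd(b)b$, so that $\Nrd(b)$ is a square.

For $x \in A_k^\times$, let $\iota_x$ be the restriction of $\Int(x)$ to $E_k$.
Every injective $L_k$-algebra homomorphism $E_k \to A_k$ is of this form. Indeed,
over $k_s$ it sends primitive idempotents to idempotents of rank one, hence is
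conjugate to the inclusion, and we conclude by Hilbert's Theorem 90 for the
centralizer $E^\times$. Since
$\Int(x)^{-1} \circ \tau \circ \Int(x) = \theta_{x^*bx}$, we have, for
$a \in F_k^\times$,
\begin{align}
\iota_x \text{ is an embedding} &\iff x^*bx \in F_k^\times, \label{emb}\\
\Int(x) : (A_k,\theta_a) \simeq (A_k,\tau) &\iff x^*bx \in k^\times a.
\label{iso}
\end{align}

\head{Orientations}

Suppose that $\tau$ is orthogonal and $n$ is even. Let $\Delta(E) = K[y]$, with
$y^2 = \N_{F/K}(d)$, be the discriminant algebra of $E$, and let $Z(A,\tau)$ be
the center of the Clifford algebra. An \emph{orientation} is an isomorphism
$\Delta(E) \to Z(A,\tau)$. An embedding $\iota$ over $k$ determines the
orientation $u_\iota : y \mapsto \pi(\iota(\sqrt d))$ over $k$, where $\pi$ is the
generalized Pfaffian. We have $\pi(g s \tau(g)) = \Nrd(g)\pi(s)$ by \cite{KMRT},
(8.24). So if $g$ is an isometry of $(A_k,\tau)$, then
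\begin{equation}\label{flip}
u_{\Int(g) \circ \iota} = u_\iota \iff \Nrd(g) = 1.
\end{equation}

We fix an orientation $\nu$, and call $\iota$ \emph{oriented} if
$u_\iota = \nu$. Orientations exist as soon as there are embeddings over all
$K_v$, because two quadratic \'etale algebras that are isomorphic at every place
are isomorphic. If $A$ is split, conjugation by a reflection reverses the
orientation, so the requirement $u_\iota = \nu$ is no restriction in what
follows. In the odd and unitary cases, all embeddings are called oriented.

\head{Classical theorems}

Besides Chebotarev's density theorem, we use the following two results.

\medskip
(BHN) For a global field $M$, the local invariants give an exact sequence
$0 \to \Br(M) \to \bigoplus_v \Br(M_v) \to \QQ/\ZZ \to 0$. In an extension of
local fields, corestriction preserves the invariant and restriction multiplies
it by the degree (\cite{NSW}, Chapters VII and VIII).

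\medskip
(KH) If $\tilde G$ is a spin group of degree $\geq 3$ or a special unitary group
over $K$, then a class of $H^1(K,\tilde G)$ that is trivial at all real places is
trivial (\cite{K}, or \cite{PlR}, Theorem 6.6, for number fields; \cite{H} for
function fields).

\section{A Brauer class}\label{class}

\head{The torsor}

Let $G$ be the identity component of the $K$-group of all $g \in A$ with
$g^*g = 1$. The solutions of the equation
$$p^* b p = 1$$
over $K_s$ form one right $G$-orbit in the unitary case, and two in the
orthogonal case. We single out an orbit $P$ defined over $K$. In the even
orthogonal case, $P$ consists of the solutions such that $\iota_p$ is oriented;
this is an orbit by (\ref{flip}). In the odd case the two orbits are exchanged by
$p \mapsto -p$, and are distinguished by the value
$\Nrd(p) = \pm \Nrd(b)^{-1/2} \in K$; we take either one. Let $\xi \in H^1(K,G)$
be the class of the torsor $P$.

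Let $T \subset G$ be the maximal torus of all $t \in E^\circ$ with $t^*t=1$. Given
$a \in F_k^\times$, choose $e \in (E^\circ_{k_s})^\times$ with
$e^* a^\circ e = 1$. The cocycle $\gamma \mapsto e^{-1}\gamma(e)$ represents the
class of $a^\circ$ in
$$H^1(k,T) = (F^\circ_k)^\times / \N\big((E^\circ_k)^\times\big).$$
Let $[a]$ be its image in $H^1(k,G)$. Note that $[a]$ depends only on
$(a,d) \in \Br(F_k)$.

\begin{prop}\label{torsor}
An oriented embedding exists over $k$ if and only if $\xi_k = [a]$ for some
$a \in F_k^\times$. If $x \in A_k^\times$ and $\iota_x$ is an oriented embedding,
then $\xi_k = [x^*bx]$.
\end{prop}

\begin{proof}
Suppose that $\xi_k = [a]$, and let $e$ be as above. There is $p \in P(k_s)$ with
$p^{-1}\gamma(p) = e^{-1}\gamma(e)$ for all $\gamma \in \Gal(k_s/k)$. Then
$x = pe^{-1}$ lies in $A_k^\times$, and $\iota_x = \iota_p$ is an oriented
embedding.

Conversely, let $\iota_x$ be an oriented embedding, set $a = x^*bx$, and choose
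$e$ as above. It is enough to have $xe \in P(k_s)$, since the cocycle of this
point is $e^{-1}\gamma(e)$. Outside the odd case this holds, because
$(xe)^*b(xe) = 1$ and $\iota_{xe} = \iota_x$. In the odd case, write
$a = (a^\circ,\lambda)$. Then $\lambda$ is a square, since
$\lambda\, \N_{F^\circ_k/k}(a^\circ)^2 = \Nrd(a) = \Nrd(x)^2\Nrd(b)$. Replacing $x$
by $\pm x \cdot (1,\lambda^{-1/2})$ does not change $a^\circ$, and for one of the
two signs we get $xe \in P(k_s)$.
\end{proof}

\head{The invariant}

Let $\tilde G$ be $\mathrm{Spin}(A,\theta)$ in the orthogonal case and
$\mathrm{SU}(A,\theta)$ in the unitary case. We have respectively
\begin{equation}\label{sequences}
1 \to \mu_2 \to \tilde G \to G \to 1, \qquad
1 \to \tilde G \to G \xrightarrow{\Nrd} U_1 \to 1,
\end{equation}
where $U_1$ is the norm one torus of $L/K$. We define
$w : H^1(k,G) \to \Br_2(k)$ as follows. In the first case, $w$ is the connecting
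map. In the second, it is the map to $H^1(k,U_1) = k^\times/\N(L_k^\times)$,
followed by the injection $\lambda \mapsto (\lambda,d)$.

\begin{prop}\label{formula}
For all $a \in F_k^\times$, we have $w([a]) = \cor(a,d)$.
\end{prop}

\begin{proof}
In the unitary case $\Nrd$ restricts to $\N_{E/L}$ on $E$. Hence
$w([a]) = (\N_{F_k/k}(a),d)$, which is $\cor(a,d)$ by the projection formula.

In the orthogonal case $T = \Res_{F^\circ/K}(S)$, where $S$ is the norm one torus
of $E^\circ/F^\circ$. Over $K_s$ it becomes the diagonal torus $(\Gm)^r$ of
$\mathrm{SO}_n$, and a cocharacter $(l_1,\dots,l_r) \in \ZZ^r$ lifts to
$\mathrm{Spin}_n$ if and only if $\sum l_j$ is even. Therefore $t \mapsto t^2$
lifts to a homomorphism $\phi : T \to \tilde G$, which is unique, hence defined
over $K$. It sends the element $-1$ of each factor $\Gm$ to $-1 \in \mu_2$, since
otherwise the inclusion of that factor would lift. Thus the diagram
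$$\begin{CD}
1 @>>> \Res_{F^\circ/K}(\mu_2) @>>> T @>{2}>> T @>>> 1\\
@. @VV{\N}V @VV{\phi}V @VVV @.\\
1 @>>> \mu_2 @>>> \tilde G @>>> G @>>> 1
\end{CD}$$
commutes. Under Shapiro's lemma, $\N$ induces corestriction, and the connecting
map of the top row becomes that of $1 \to \mu_2 \to S \to S \to 1$ over
$F^\circ_k$. This last sequence is contained in
$$1 \to \Gm \to \Res_{E^\circ/F^\circ}(\Gm) \xrightarrow{t \mapsto t/t^*} S \to 1,$$
whose connecting map is the usual map $a^\circ \mapsto (a^\circ,d)$ from norm
classes to the Brauer group. The formula follows.
\end{proof}

The next statement is the classical classification of hermitian forms by Hasse
invariant and signatures. We recall how it follows from (KH).

\begin{prop}\label{classification}
Two classes of $H^1(K,G)$ are equal if they have the same image under $w$ and
agree at all real places.
\end{prop}

\begin{proof}
If $\tau$ is orthogonal and $n \leq 2$, then $G = T$, and $w$ is injective by
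Proposition \ref{formula}; we exclude this case. Twisting by a cocycle of $G$
preserves the form of (\ref{sequences}) and shifts $w$ by a constant (\cite{S},
I.5). So it suffices to show that a class $\zeta$ is trivial if $w(\zeta) = 0$
and $\zeta$ is trivial at the real places. Since $w(\zeta)=0$, we can lift
$\zeta$ to $\eta \in H^1(K,\tilde G)$.

Let $Q = \Gm$ in the orthogonal case and $Q = U_1$ in the unitary case. The group
$Q(k)$ acts on $H^1(k,\tilde G)$, through $H^1(k,\mu_2)$ in the first case, and
the orbits are the fibers of $H^1(k,\tilde G) \to H^1(k,G)$ (\cite{S}, I.5.5 and
I.5.7). The $2n$-th powers fix the trivial class; in the unitary case, this is
because they are reduced norms of scalars in $G(k)$. For each real $v$, choose
$q_v \in Q(K_v)$ such that $q_v \eta_v$ is trivial. As $Q$ is a rational curve,
weak approximation gives $q \in Q(K)$ such that every $q/q_v$ is a $2n$-th power.
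Then $q\eta$ is trivial by (KH), and so is its image $\zeta$.
\end{proof}

We denote by $R$ the set of places at which $w(\xi) \in \Br_2(K)$ ramifies. By
(BHN), it is finite and of even cardinality.

\section{The obstruction group and its graph}\label{graph}

Let $F_i$, for $i \in I$, be the field factors of $F$ in which the component $d_i$
of $d$ is not a square, and set $E_i = F_i(\sqrt{d_i})$. The other factors of $F$
contribute nothing to the symbols $(a,d)$.

We define a graph $\Gamma$ with vertex set $I \sqcup V_K$. For each $i \in I$,
every place of $F_i$ at which $d_i$ is not a square is an edge, joining $i$ to
the place of $K$ below it. Let $V_i \subset V_K$ be the set of neighbors of $i$.

The group $C(E,\sigma)$ of \cite{BLP21} consists of the maps $c : I \to \ZZ/2\ZZ$
such that $c(i) = c(j)$ whenever $V_i \cap V_j \neq \varnothing$, taken modulo
constants. These maps are exactly the restrictions to $I$ of the functions on the
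vertices of $\Gamma$ that are constant on each connected component.

We regard finite sets of edges or of vertices as chains modulo 2, and write
$\partial$ for the boundary. For $a \in F^\times$, the class $(a,d)$ can only
ramify at edges; let $z(a)$ be the finite set of edges at which it does. In the
same way, $a^v \in (F^v)^\times$ determines a set $z(a^v)$ of edges ending at $v$.
Since corestriction preserves local invariants, we have
\begin{equation}\label{count}
\inv_v \cor(a^v,d) = \tfrac12\, |z(a^v)| \quad \text{in } \QQ/\ZZ.
\end{equation}

\begin{lemma}\label{boundary}
For $a \in F^\times$, the ramification set of $\cor(a,d)$ is $\partial z(a)$.
Every finite set of edges whose boundary lies in $V_K$ is of the form $z(a)$.
\end{lemma}

\begin{proof}
By (BHN), a finite set of edges ending at $i$ is the ramification set of a class
in $\Br_2(F_i)$ if and only if its cardinality is even. Such a class is split by
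$E_i$ at every place, hence globally, so it has the form $(a_i,d_i)$. Thus the
sets $z(a)$ are exactly those whose boundary does not meet $I$. The first
assertion now follows from (\ref{count}).
\end{proof}

We also need two consequences of Chebotarev's theorem.

\begin{lemma}\label{chebotarev}
{\rm (i)} Every real place of $K$ has the same neighbors in $\Gamma$ as some
finite place.

{\rm (ii)} Given two nonsquares in a global field $M$ of characteristic $\neq 2$,
there is a place of $M$ at which both are nonsquares.
\end{lemma}

\begin{proof}
(i) Let $\Omega/K$ be a finite Galois extension splitting $E$, and let $D$ be a
decomposition group at $v$. The places of $E_i$ above $v$ correspond to the
$D$-orbits in $\mathrm{Hom}_K(E_i,\Omega)$, and $v \in V_i$ if and only if one of
these orbits is stable under $\sigma$. So the neighbors of $v$ depend only on
$D$. If $v$ is real, then $D$ is cyclic, hence is also a decomposition group at a
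finite place.

(ii) A group is not the union of two proper subgroups, so some element of the
Galois group moves both square roots. Take a place with this Frobenius element in
the extension they generate.
\end{proof}

\section{The embedding criterion}\label{criterion}

\head{A parity condition}

\begin{theo}\label{parity}
An oriented embedding $(E,\sigma) \to (A,\tau)$ exists if and only if one exists
over $K_v$ for every real place $v$, and every connected component of $\Gamma$
contains an even number of points of $R$.
\end{theo}

\begin{proof}
If an oriented embedding exists, then $w(\xi) = \cor(a,d)$ for some
$a \in F^\times$, by Propositions \ref{torsor} and \ref{formula}. Hence
$R = \partial z(a)$, and a boundary has an even number of points in each
component.

Conversely, assume the two conditions. For each real $v$, Proposition
\ref{torsor} gives $a^v \in (F^v)^\times$ with $\xi_v = [a^v]$. Let $z_\infty$ be
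the union of the sets $z(a^v)$. By Proposition \ref{formula} and (\ref{count}), a
real place lies in $\partial z_\infty$ if and only if it lies in $R$. Therefore
$R + \partial z_\infty$ contains no real place, and it has an even number of
points in each component. Join these points in pairs by paths. By Lemma
\ref{chebotarev} (i), the paths can be chosen to avoid the real places. Adding
them to $z_\infty$, we get a chain $z$ with $\partial z = R$, which has the same
edges as $z_\infty$ at the real places.

By Lemma \ref{boundary}, we have $z = z(a)$ for some $a \in F^\times$, and
$w([a]) = \cor(a,d)$ has ramification set $R$. Hence $w([a]) = w(\xi)$. For real
$v$ we have $(a,d) = (a^v,d)$ in $\Br(F^v)$, so $[a]_v = [a^v] = \xi_v$.
Proposition \ref{classification} gives $[a] = \xi$, and Proposition \ref{torsor}
gives an oriented embedding.
\end{proof}

\head{Embedding data}

A \emph{local embedding datum} is a family $a = (a^v)_{v \in V_K}$, with
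$a^v \in (F^v)^\times$, such that:

\medskip
(D1) for each $v$ there is an isomorphism
$\Int(x_v) : (A^v,\theta_{a^v}) \to (A^v,\tau)$ with $\iota_{x_v}$ oriented;

\smallskip
(D2) the numbers $\inv_v \cor(a^v,d)$ are almost all zero, and their sum is zero.

\medskip
\noindent
Given such a datum, define $\rho = \rho_a : C(E,\sigma) \to \QQ/\ZZ$ by
$$\rho_a(c) = \sum_{v \in V_K} \sum_{i \in I} c(i)\,
\inv_v \cor_{F_i^v/K_v}(a_i^v,d_i).$$
Condition (D2) says precisely that this expression vanishes for the constant map
$1$, as it must if $\rho_a$ is to be defined on $C(E,\sigma)$.

\begin{theo}[\cite{BLP21}, Theorem 6.1]\label{main}
Suppose that an oriented embedding $(E^v,\sigma) \to (A^v,\tau)$ exists for every
$v \in V_K$. Then local embedding data exist, and the following hold.

\smallskip
{\rm (a)} All local embedding data give the same homomorphism $\rho$.

\smallskip
{\rm (b)} An oriented embedding $(E,\sigma) \to (A,\tau)$ exists if and only if
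$\rho = 0$.
\end{theo}

\begin{proof}
If $\iota_{x_v}$ is an oriented embedding over $K_v$, then Propositions
\ref{torsor} and \ref{formula} give
\begin{equation}\label{local}
\cor(x_v^*bx_v,d) = w(\xi)_v.
\end{equation}
By (\ref{iso}) and (BHN), the elements $x_v^*bx_v$ therefore form a local
embedding datum.

Now let $a$ be any datum, and let $c$ be a $\ZZ/2\ZZ$-valued function on the
vertices of $\Gamma$ that is constant on each component. We claim that
\begin{equation}\label{rho}
\rho_a(c) = \tfrac12 \sum_{v \in R} c(v).
\end{equation}
For $j = 0,1$, set $\delta_j = \prod_{c(i) = j} \N_{F_i/K}(d_i)$. If
$v \notin V_i$, then $d_i$ is a square in $F_i^v$. Hence $\delta_j$ is a square at
every place $v$ with $c(v) \neq j$. By Lemma \ref{chebotarev} (ii), one of
$\delta_0$, $\delta_1$ is a square in $K$. Replacing $c$ by $c+1$ changes neither
side of (\ref{rho}), by (D2) and because $|R|$ is even. So we may assume that
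$\delta_1$ is a square.

For every $\lambda \in K_v^\times$ we then have
$$\sum_{i \in I} c(i)\, \cor_{F_i^v/K_v}(\lambda,d_i) = (\lambda,\delta_1) = 0.$$
Thus the term of $\rho_a(c)$ at $v$ does not change when $a^v$ is multiplied by a
scalar. By (D1) and (\ref{iso}), we may compute it with $a^v = x_v^*bx_v$. Only
the neighbors $i$ of $v$ contribute, and for these $c(i) = c(v)$. By
(\ref{local}), the term at $v$ is therefore $c(v)\, \inv_v w(\xi)$. This proves
(\ref{rho}).

Part (a) is clear from (\ref{rho}). The same formula shows that $\rho = 0$ if and
only if each component of $\Gamma$ contains an even number of points of $R$, so
(b) follows from Theorem \ref{parity}.
\end{proof}

\begin{remark}\label{unoriented}
In \cite{BLP21}, part (b) is printed without the word ``oriented''. By
\S \ref{notation}, this is the same statement unless $\tau$ is orthogonal and $A$
is not split. In that case every embedding $\iota$ is oriented with respect to
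$u_\iota$. So an embedding exists if and only if, for some orientation, the local
hypothesis holds and $\rho = 0$. The orientation cannot be prescribed in advance;
see \S \ref{example}.
\end{remark}

\begin{remark}\label{symplectic}
For symplectic $\tau$ there is no obstruction (\cite{PR}, \S 5). Indeed,
Proposition \ref{torsor} holds as in the unitary case, and $G$ is simply
connected, so (KH) holds for $G$ and its twists. If $\xi_v = [a^v]$ for all real
$v$, then $\xi = [a]$ for any $a \in F^\times$ close enough to these $a^v$.
\end{remark}

\section{An example - the role of the orientation}\label{example}

We exhibit a case in which an embedding exists although $\rho \neq 0$. As in
\cite{PR}, Example 7.5, we use a biquadratic field with cyclic decomposition
groups.

Let $K = \QQ$ and $M = \QQ(\sqrt{13},\sqrt{17})$. Let $E = M \times M$, with the
involution whose fixed algebra is
$F_1 \times F_2 = \QQ(\sqrt{13}) \times \QQ(\sqrt{17})$. A place lies in $V_i$ if
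and only if its decomposition group contains $\Gal(M/F_i)$. All decomposition
groups have order at most 2, so $V_1 \cap V_2 = \varnothing$. Moreover
$3 \in V_1$ and $2 \in V_2$. Let $H$ be the quaternion algebra ramified exactly at
$2$ and $3$. It is split by $M$, so $E$ is a subalgebra of
$A = \mathrm{M}_4(H)$. Extend $\sigma$ to an orthogonal involution $\theta$ of
$A$, and take $\tau = \theta$ and $b = 1$. The inclusion is then an embedding.

Let $\nu$ be the orientation opposite to that of the inclusion. Then $P$ is the
variety of isometries of reduced norm $-1$, which has a $\QQ_v$-point if and only
if $A^v$ is split (\cite{K}, \S 2.6). So $\xi_v$ is trivial exactly for
$v \neq 2,3$. For $v = 2,3$, the map $w$ is injective on $H^1(\QQ_v,G)$, since
$H^1$ of a simply connected semisimple group over a $p$-adic field is trivial
(\cite{PlR}, Theorem 6.4). Hence $R = \{2,3\}$, and at these two places
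$\xi_v = [a^v]$ for any $a^v$ such that $z(a^v)$ is a single edge. Thus oriented
embeddings exist at every place. But $2$ and $3$ lie in different components of
$\Gamma$, so $\rho \neq 0$ by (\ref{rho}).

\section{Two applications}\label{applications}

The setting is still that of \S \ref{notation}. The following results are
\cite{BLP21}, Corollary 7.5 and Theorem 8.1.

\begin{coro}
Suppose that the fields $E_i$ are pairwise linearly disjoint over $K$. If
oriented embeddings exist at all places, then one exists over $K$.
\end{coro}

\begin{proof}
For $i \neq j$, both $d_i$ and $d_j$ are nonsquares in the field
$F_i \otimes_K F_j$. Lemma \ref{chebotarev} (ii) shows that
$V_i \cap V_j \neq \varnothing$. Hence $C(E,\sigma) = 0$, and Theorem \ref{main}
applies.
\end{proof}

\begin{coro}
If an embedding exists over an extension $K'/K$ of odd degree, then one exists
over $K$.
\end{coro}

\begin{proof}
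In the even orthogonal case, the orientations form an \'etale $K$-scheme of
degree 2. So the orientation of the given embedding is defined over $K$, and we
take it as $\nu$. Every real place of $K$ has a real place of $K'$ above it, so
oriented embeddings exist at the real places of $K$.

Let $\Gamma'$ and $R'$ be the graph and the ramification set over $K'$.
Restriction of factors and of places is a map of graphs $\Gamma' \to \Gamma$. The
preimage of a component is a union of components, so it contains an even number
of points of $R'$ by Theorem \ref{parity}. Now $R'$ consists of the places of odd
local degree above $R$, and there is an odd number of these above each $v \in R$.
Hence each component of $\Gamma$ contains an even number of points of $R$, and
Theorem \ref{parity} applies again.
\end{proof}

\end{document}
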